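\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\rel}{\ \mathrm{rel}\ }
\newcommand{\vr}{\mathcal{VR}}
\newcommand{\avr}{\mathcal{AVR}}
\newcommand{\rc}{\mathcal{RC}}
\newcommand{\cH}{\mathcal H}
\newcommand{\fh}{\mathfrak h}

\begin{document}

\title[Congruence representations of outer automorphism groups]{Congruence representations of outer automorphism groups and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $Out(G)$ is virtually residually $p$, for every prime $p$, whenever $G$ is virtually compact special or is the fundamental group of a compact $3$-manifold. In the first case, and in the second if $G$ is one-ended, we prove more: for each $m$, a finite index subgroup of $Out(G)$ embeds in a product of level $m$ congruence subgroups of the groups $\GL_n(\Z)$. The key fact is that conjugacy in a right angled Artin group is detected by its rational nilpotent completions.

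We also prove that the mapping class group of every compact orientable $3$-manifold is virtually residually $p$ for every $p$. In particular, it is residually finite and virtually torsion-free.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a prime $p$, a group is \emph{residually $p$} if each of its non-trivial elements survives in a finite $p$-quotient. The basic examples come from the congruence subgroups
$$\GL_n(\Z,m):=\ker\big(\GL_n(\Z)\to\GL_n(\Z/m)\big),\qquad m\ge 2,$$
which are residually $p$ when $p$ divides $m$, and torsion-free when $m\ge 3$. A homomorphism from a group $O$ to some $\GL_n(\Z,m)$ will be called a \emph{representation of level $m$}. We say that $O$ is \emph{residually of level $m$} if such representations separate its elements. Let $\rc$ be the class of groups which, for every $m$, have a finite index subgroup that is residually of level $m$. Thus
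$$\text{linear over }\Z\ \Rightarrow\ \text{in }\rc\ \Rightarrow\ \text{virtually residually $p$ for all $p$}\ \Rightarrow\ \text{residually finite}.$$

Antol\'in, Minasyan and Sisto \cite{AMS} proved that $Out(G)$ has the last of these properties when $G$ is virtually compact special or is virtually a compact $3$-manifold group. The aim of this paper is to determine how far to the left their theorems can be moved.

We first recall what is known. The group $Out(G)$ is virtually residually $p$ for all $p$ if $G$ is a free group (Lubotzky \cite{Lub}), a surface group (Paris \cite{Paris}), a right angled Artin group (Toinet \cite{Toinet}), or a one-ended toral relatively hyperbolic group (Levitt and Minasyan \cite{LM}). Wilkes \cite{Wilkes} proved related results for graph manifolds. Toinet \cite{Toinet} and Wade \cite{Wade} showed that for a right angled Artin group $G$ the \emph{Torelli group}, that is, the kernel of the action of $Out(G)$ on $H_1(G;\Q)$, is residually torsion-free nilpotent. For general virtually compact special groups, Fioravanti \cite{Fio} proved that $Out(G)$ is boundary amenable, satisfies the Tits alternative and has finite virtual cohomological dimension. To our knowledge, no residual property beyond \cite{AMS} was known in this generality.

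As in \cite{AMS}, we write $\vr$ for the class of retracts of finite index subgroups of finitely generated right angled Artin groups, and $\avr$ for the class of groups with a finite index subgroup in $\vr$. Virtually compact special groups belong to $\avr$ by \cite{HagW}.

\begin{thm}\label{thm:avr}
If $G\in\avr$ then $Out(G)\in\rc$. If $G\in\vr$ then, in addition, the Torelli group of $G$ is virtually residually torsion-free nilpotent.
\end{thm}

One cannot ask for linearity here, since $Out(F_n)$ is not linear for $n\ge4$ \cite{FP}. Nevertheless, several consequences of linearity over $\Z$ persist.

\begin{cor}\label{cor:special}
Let $G$ be a virtually compact special group. Then
\begin{itemize}
\item[(a)] $Out(G)$ is virtually residually $p$ for every prime $p$;
\item[(b)] every solvable subgroup of $Out(G)$ is separable;
\item[(c)] $Out(G)$ has a torsion-free subgroup of finite index satisfying the Strong Atiyah Conjecture over $\C$.
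\end{itemize}
\end{cor}

Part (b) was proved for free groups and surface groups by Leininger and McReynolds \cite{LMc}. Part (c) was recently proved for surface groups and right angled Artin groups by Fisher and Ng \cite{FN}.

Compactness cannot be dropped from these statements, because the Rips construction of \cite{HagW} produces finitely generated normal subgroups with arbitrary finitely presented quotients. As far as residual finiteness is concerned, the next theorem shows that for normal subgroups this is the only thing that can go wrong.

\begin{thm}\label{thm:sep}
Let $G\in\vr$ and let $H\leqslant G$ be finitely generated. If $HC_G(H)$ is separable in $G$ then $Out(H)$ is residually finite. When $H$ is normal in $G$, the converse also holds.
\end{thm}

For $3$-manifold groups we obtain the following.

\begin{thm}\label{thm:3man}
Suppose that a finite index subgroup of $G$ is the fundamental group of a compact $3$-manifold. Then $Out(G)$ is virtually residually $p$ for every prime $p$. If $G$ has finitely many ends then $Out(G)\in\rc$.
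\end{thm}

The second assertion can fail when $G$ has infinitely many ends (Remark~\ref{rem:sol}).

Let $\cH(M)$ denote the group of isotopy classes of self-homeomorphisms of a compact $3$-manifold $M$. In \cite[Cor.~1.4]{AMS} this group is shown to be residually finite if $M$ is orientable, irreducible and Haken, has incompressible boundary and is not a line bundle. We remove all of these hypotheses except orientability; the non-orientable case is not treated here.

\begin{thm}\label{thm:mcg}
For every compact connected orientable $3$-manifold $M$ and every prime $p$, the group $\cH(M)$ is virtually residually $p$. In particular, it is residually finite and virtually torsion-free.
\end{thm}

Virtual torsion-freeness of $\cH(M)$ is part of one of McCullough's conjectures in \cite[Problem~3.49]{Kirby}, which are surveyed in \cite{HM}. He proved it for Haken manifolds in \cite{McC91}.

\subsection{Details of the proof}
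For a finitely generated group $H$, let $K(H)\lhd Out(H)$ consist of the outer automorphisms that become inner in the Mal'cev completion of $H/\gamma_{c+1}(H)$ for every $c$. This is the intersection of a rational form of the Johnson filtration (cf.\ \cite{BL}). Our main technical result needs no hypothesis on the embedding of $H$.

\begin{thm}\label{thm:K}
Let $H$ be a finitely generated subgroup of a finitely generated right angled Artin group $A$. Then $Out(H)/K(H)\in\rc$, and every element of $K(H)$ is induced by conjugation by an element of $N_A(H)$.
\end{thm}

The usual way to control the Johnson filtration is to compute the graded Lie ring of $H$, which is not available for a general subgroup of $A$. Instead, in Section~\ref{sec:conj} we join an arbitrary representation of $A$ to the trivial one by a rational curve. This shows that characters of finite quotients of $A$ are determined by nilpotent data. Minasyan's conjugacy separability theorem \cite{Min} and the theorem on commensurating homomorphisms from \cite{AMS} then apply.

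Theorem~\ref{thm:3man} also uses a criterion for groups acting on trees (Proposition~\ref{prop:tree}). The new difficulty in Theorem~\ref{thm:mcg} is the finite normal subgroup generated by twists about spheres, which $\pi_1(M)$ does not see. Brendle, Broaddus and Putman \cite{BBP} detect twists about non-separating spheres using the tangent bundle. In Section~\ref{sec:mcg} we detect the separating ones in finite quotients, mainly by means of spin bordism classes of mapping tori.

\section{Preliminaries}

\subsection{Notation}
We write $C_G(H)$, $N_G(H)$ and $Z(G)$ for centralizers, normalizers and centers, and $\widehat G$ for the profinite completion. A subset is \emph{separable} if it is closed in the profinite topology. The holomorph $Hol(G)=G\rtimes Aut(G)$ is the group of permutations $x\mapsto g\alpha(x)$ of $G$.

The class $\rc$ is closed under subgroups, finite direct products and overgroups of finite index. We will use two facts about integral matrices.

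\begin{thm}\label{thm:poly}
{\rm (a)} Solvable subgroups of $\GL_n(\Z)$ are polycyclic and separable {\rm\cite[Chs.~2, 4]{Segal}}.

{\rm (b)} If $G$ is virtually polycyclic then $Out(G)$ is linear over $\Z$ {\rm\cite{Wehr}}.
\end{thm}

\subsection{Mal'cev completions}
Let $H$ be finitely generated. We denote by $H_c$ its largest torsion-free nilpotent quotient of class at most $c$, by $H_c^\Q$ the Mal'cev completion of $H_c$, and by $\fh_c$ its rational Lie algebra (see \cite[Ch.~6]{Segal}). Every homomorphism from $H$ to a uniquely divisible nilpotent group of class at most $c$ factors uniquely through $H_c^\Q$. We have $Aut(H_c^\Q)=Aut(\fh_c)$, and the inner automorphisms are the rational points of the normal unipotent algebraic subgroup $\exp(\mathrm{ad}\,\fh_c)$. The additive span of $\log H_c$ is an $Aut(H)$-invariant lattice in $\fh_c$.

\subsection{Right angled Artin groups}
All right angled Artin groups will have finite rank. Such a group $A$ is residually torsion-free nilpotent \cite{DK}. A set $U$ of vertices generates a right angled Artin subgroup $A_U$, and killing the other vertices defines a retraction $\rho_U\colon A\to A_U$. These retractions commute. Conjugates of the $A_U$ are called \emph{parabolic}, and $A$ is \emph{irreducible} if its graph is not a join.

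\begin{thm}[{\cite[Thm.~1.1 and Sec.~12]{Min}}]\label{thm:cs}
A right angled Artin group $A$ is conjugacy separable. For each $a\in A$, the centralizer of $a$ in $\widehat A$ is the closure of $C_A(a)$.
\end{thm}

\begin{thm}[{\cite[Thm.~7.1, Lemmas~9.3, 9.4]{AMS}}]\label{thm:ams}
Let $A$ be an irreducible right angled Artin group, and let $H\leqslant A$ be a non-cyclic subgroup lying in no proper parabolic subgroup.
\begin{itemize}
\item[(a)] A homomorphism $H\to A$ that sends each element to a conjugate of itself in $A$ is the restriction of an inner automorphism of $A$.
\item[(b)] There is $h\in H$ with $C_A(h)=\langle h\rangle$.
\end{itemize}
\end{thm}

\section{Representations of level $m$}

Say that a finite dimensional $\Q O$-module \emph{has level $m$} if it contains a full lattice $L$ with $(g-1)L\subseteq mL$ for all $g\in O$. Such a module defines a representation of level $m$.

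\begin{lem}\label{lem:modules}
{\rm (a)} Submodules, quotients, duals, direct sums and tensor products of modules of level $m$ have level $m$.

{\rm (b)} If $V$ contains an invariant lattice, and both $V'\subseteq V$ and $V/V'$ have level $m$, then so does $V$.

{\rm (c)} Suppose that $V$ has level $m$, that $O$ acts through an algebraic $\Q$-subgroup $\mathbf G\leqslant\GL(V)$, and that $\mathbf N\lhd\mathbf G$ is a normal $\Q$-subgroup. Then $\mathbf G/\mathbf N$ has a faithful rational representation which has level $m$ as an $O$-module.
\end{lem}

\begin{proof}
For (a), use the intersection, image, dual, sum or tensor product of the given lattices.

For (b), take bases of suitable lattices in $V'$ and $V/V'$, and lift the second one to $V$. Then $O$ acts by block triangular matrices whose diagonal blocks have level $m$. As $O$ preserves a lattice, the off-diagonal blocks have a common denominator $d$. Dividing the basis of $V'$ by $dm$ multiplies these blocks by $dm$.

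For (c), the quotient $\mathbf G/\mathbf N$ is affine, so it has a faithful rational representation $W$. Like every rational representation of $\mathbf G$, it is a subquotient of a sum of tensor products of copies of $V$ and $V^*$ (see \cite[3.5, 16.3]{Wat}). Now apply (a).
\end{proof}

\begin{lem}\label{lem:inj}
Let $O$ be residually of level $m\ge3$, and let $S\leqslant O$ be solvable of finite Hirsch length. Then some level $m$ representation of $O$ is injective on $S$.
\end{lem}

\begin{proof}
Choose $\rho$ so that $\rho(S)$ has maximal Hirsch length. If $1\ne s\in S\cap\ker\rho$, take $\rho'$ with $\rho'(s)\ne1$. Then $\rho'(s)$ has infinite order, and $\rho\oplus\rho'$ contradicts the choice of $\rho$.
\end{proof}

The arguments for (b) and (c) below follow \cite{LMc} and \cite{FN} respectively.

\begin{prop}\label{prop:conseq}
Let $O\in\rc$ be countable. Then
\begin{itemize}
\item[(a)] $O$ is virtually residually $p$ for every prime $p$;
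\item[(b)] every solvable subgroup $S\leqslant O$ of finite Hirsch length is separable;
\item[(c)] some torsion-free subgroup of finite index in $O$ satisfies the Strong Atiyah Conjecture over $\C$.
\end{itemize}
\end{prop}

\begin{proof}
For (a) take $m=p$. For (b) and (c) we may assume that $O$ is residually of level $3$.

Let $\rho$ be injective on $S$ and let $x\notin S$. There is at most one $s\in S$ with $\rho(s)=\rho(x)$, so after adding a summand to $\rho$ we have $\rho(x)\notin\rho(S)$. Now (b) follows from Theorem~\ref{thm:poly}(a).

Finally, $O$ has a descending chain of normal subgroups with trivial intersection whose quotients embed in the groups $\GL_n(\Z,3)$. These quotients are torsion-free and satisfy the conjecture over $\C$ by \cite{FL,Jai}. By L\"uck approximation \cite{Jai}, the von Neumann rank of any matrix over $\C O$ is then a limit of integers, hence an integer.
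\end{proof}

\begin{prop}\label{prop:quot}
If $O\in\rc$ and $P\lhd O$ is virtually polycyclic then $O/P\in\rc$.
\end{prop}

\begin{proof}
Fix $m\ge3$. We show, by induction on the Hirsch length of $P$, that being virtually residually of level $m$ passes from $O$ to $O/P$. If $P$ is finite this holds because $O$ is residually finite. Otherwise $P$ has a non-trivial characteristic free abelian subgroup, so it suffices to treat the case when $P$ is free abelian. We may also assume that $O$ is residually of level $m$.

\emph{Case 1:} for some level $m$ representation $\rho$ and some $s\in P$, the matrix $\rho(s)$ has an eigenvalue $\lambda\ne1$. As $(\lambda-1)/m$ is an algebraic integer, we can replace $\lambda$ with a Galois conjugate so that $|\lambda|\ge2$. The group $O$ permutes the finitely many common generalized eigenspaces of $\rho(P)$, which are defined over a number field. Let $E$ be one on which $s$ has eigenvalue $\lambda$, and let $O'\geqslant P$ be its stabilizer.

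The determinant on $E$ maps $O'$ to the finitely generated group of units of the ring of integers of that field, and the image of $s$ has infinite order. Hence there is a homomorphism $O'\to\Z$ which is non-trivial on $P$. If $O''$ is its kernel, then $O''/(O''\cap P)$ has finite index in $O/P$, and $O''\cap P$ has smaller rank than $P$. So the induction hypothesis applies.

\emph{Case 2:} $P$ is unipotent in all level $m$ representations. Fix one of them, $\rho_1$, that is injective on $P$, and let $\rho$ range over those having $\rho_1$ as a summand. Let $\mathbf U_\rho$ be the Zariski closure of $\rho(P)$. Taking logarithms shows that $\rho(P)$ has finite index in $\mathbf U_\rho(\Z)$. By Theorem~\ref{thm:poly}(a) there is a finite index subgroup $O'\geqslant P$ with $\rho_1(O')\cap\mathbf U_{\rho_1}=\rho_1(P)$.

By Lemma~\ref{lem:modules}(c), each $\rho^{-1}(\mathbf U_\rho)$ is the kernel of a level $m$ representation of $O$. So it is enough to show that an element $x\in O'$ lying in all these kernels belongs to $P$. Multiplying by an element of $P$, we may assume that $\rho_1(x)=1$. For each $\rho$ we have $\rho(x)^k=\rho(s)$ with $k\ge1$ and $s\in P$. Then $\rho_1(s)=1$, so $s=1$. Thus $\rho(x)$ has finite order and is trivial. As this holds for all $\rho$, we get $x=1$.
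\end{proof}

\section{Conjugacy in right angled Artin groups}\label{sec:conj}

Throughout this section $A$ is a right angled Artin group. Toinet \cite{Toinet} proved that non-conjugate elements of $A$ remain non-conjugate in some $A_c$. We need a stronger statement, in which the conjugator may have denominators.

\begin{prop}\label{prop:malcev}
If $a,b\in A$ have conjugate images in $A_c^\Q$ for every $c$, then they are conjugate in $A$.
\end{prop}

\begin{proof}
Let $\sigma\colon A\to\GL_n(\C)$ be any representation. Let $R\subset\C(t)$ be the ring of rational functions with no pole at $0$ or $1$. For each vertex $v$ put
$$\sigma_t(v):=(1-t)I+t\,\sigma(v).$$
The determinant of this matrix vanishes at neither $0$ nor $1$, and the matrices of adjacent vertices commute. So we obtain a homomorphism $\sigma_t\colon A\to\GL_n(R)$, which is trivial at $t=0$ and equals $\sigma$ at $t=1$.

Modulo $t^{c+1}$, the image of $\sigma_t$ lies in the kernel of $\GL_n(\C[t]/t^{c+1})\to\GL_n(\C)$. This kernel is uniquely divisible and nilpotent of class at most $c$. Hence the reduction of $\sigma_t$ factors through $A_c^\Q$, and
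$$\mathrm{tr}\,\sigma_t(a)\equiv\mathrm{tr}\,\sigma_t(b)\pmod{t^{c+1}}.$$
As $c$ is arbitrary, these two rational functions are equal. Putting $t=1$ gives $\mathrm{tr}\,\sigma(a)=\mathrm{tr}\,\sigma(b)$.

Characters separate the conjugacy classes of a finite group, so $a$ and $b$ are conjugate in every finite quotient of $A$. It remains to apply Theorem~\ref{thm:cs}.
\end{proof}

For homomorphisms $\varphi,\psi\colon H\to A$, write $\varphi\sim\psi$ if they differ by an inner automorphism of $A$.

\begin{prop}\label{prop:pointwise}
If $\varphi(h)$ is conjugate to $\psi(h)$ in $A$ for every $h\in H$, then $\varphi\sim\psi$.
\end{prop}

\begin{proof}
The two maps have the same kernel, so the claim is clear if their images are cyclic. Assume that they are not, and use induction on the rank of $A$. If $A$ is reducible, apply the induction hypothesis to each direct factor. If $A$ is irreducible and one of the images lies in no proper parabolic subgroup, apply Theorem~\ref{thm:ams}(a).

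Otherwise, after conjugating, we have $\varphi(H)\leqslant A_U$ and $\psi(H)\leqslant A_W$ for proper sets of vertices $U$ and $W$. The maps $\rho_W\varphi$ and $\rho_W\psi=\psi$ are pointwise conjugate in $A_W$, so $\psi\sim\rho_W\varphi$ by induction. In the same way $\varphi\sim\rho_U\psi$. Therefore
$$\varphi\sim\rho_U\psi\sim\rho_U\rho_W\varphi=\rho_W\rho_U\varphi=\rho_W\varphi\sim\psi.\qedhere$$
\end{proof}

\section{Criteria for outer automorphism groups to lie in $\rc$}

\begin{prop}\label{prop:johnson}
For any finitely generated group $H$ we have $Out(H)/K(H)\in\rc$, and the image of the Torelli group in this quotient is residually torsion-free nilpotent. If $H$ is residually torsion-free nilpotent then $Aut(H)\in\rc$.
\end{prop}

\begin{proof}
Fix $m$, and let $O\leqslant Aut(H)$ be the finite index subgroup acting trivially on $H_1(H;\Z/m)$. Then the $O$-module $V=H_1(H;\Q)$ has level $m$. The lower central factors of $\fh_c$ are quotients of tensor powers of $V$, so $\fh_c$ has level $m$ by Lemma~\ref{lem:modules}(a),(b). This proves the last assertion, as in that case $O$ acts faithfully on $\bigoplus_c\fh_c$.

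Now apply Lemma~\ref{lem:modules}(c) with $\mathbf G=Aut(\fh_c)$ and $\mathbf N=\exp(\mathrm{ad}\,\fh_c)$. We get a level $m$ representation of $O/Inn(H)$ whose kernel consists of the classes that are inner on $H_c^\Q$. These kernels intersect in $K(H)$, which gives the first assertion.

The automorphisms of $\fh_c$ acting trivially on $V$ form a unipotent algebraic group. So the image of the Torelli group in each of these representations is unipotent, hence torsion-free nilpotent.
\end{proof}

\begin{cor}\label{cor:hol}
If $L\in\avr$ then $Hol(L)\in\rc$.
\end{cor}

\begin{proof}
The group $Hol(L)$ embeds in $Aut(L*F_2)$, with $L$ acting by multiplication on one free generator. By the Kurosh theorem, $L*F_2$ has a characteristic finite index subgroup $N$ that embeds in a right angled Artin group. The centralizer of $N$ is trivial, so $Aut(L*F_2)$ embeds in $Aut(N)\in\rc$.
\end{proof}

\begin{lem}\label{lem:fi}
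Let $G$ be finitely generated, and let $H\lhd G$ be a finite index subgroup with finitely generated center. If $Out(G)$ and $Out(H)$ are residually finite, then a finite index subgroup of $Out(G)$ embeds in $Out(H)$.
\end{lem}

\begin{proof}
Let $B$ be the stabilizer of $H$ in $Aut(G)$, modulo conjugations by elements of $H$. The map $B\to Out(G)$ has finite kernel $E_1$, and its image has finite index. The kernel $E_2$ of $B\to Out(H)$ is also finite, since its subgroup acting trivially on $G/H$ is a quotient of the finite group $H^1(G/H;Z(H))$.

Choose finite index subgroups of $Out(G)$ and $Out(H)$ meeting the images of $E_1E_2$ trivially, and let $B_0$ be the intersection of their preimages. Then $B_0\cap E_1=B_0\cap E_2$, so the two images of $B_0$ are isomorphic.
\end{proof}

The next criterion is modelled on Levitt's description of automorphisms of graphs of groups \cite{Lev}, as used in \cite{LM}.

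\begin{prop}\label{prop:tree}
Let $G$ be a centerless group acting on a tree $T$, which is not a point, without inversions and with finite quotient. Suppose that the action extends to $Aut(G)\geqslant Inn(G)=G$. If the edge stabilizers in $G$ are virtually polycyclic and the vertex stabilizers belong to $\avr$, then $Out(G)\in\rc$.
\end{prop}

\begin{proof}
Let $\Gamma\leqslant Aut(G)$ be the finite index subgroup preserving each $G$-orbit of oriented edges. Let $e_1,\dots,e_k$ represent the $G$-orbits of unoriented edges, and set
$$B:=\{(\gamma_1,\dots,\gamma_k)\in\Gamma_{e_1}\times\dots\times\Gamma_{e_k}\mid \gamma_1G=\dots=\gamma_kG\}.$$
Since $\Gamma=\Gamma_{e_i}G$ for each $i$, the group $B$ maps onto $\Gamma/G$, with virtually polycyclic kernel $\prod_i G_{e_i}$. By Proposition~\ref{prop:quot}, it suffices to show that $B\in\rc$.

Fix representatives for the $G$-orbits of vertices. For each endpoint $u$ of each $e_i$, choose $g\in G$ taking $u$ to a representative $v$. This gives a homomorphism $B\to\Gamma_v$, namely $(\gamma_1,\dots,\gamma_k)\mapsto g\gamma_ig^{-1}$. Any two such homomorphisms $\theta,\theta'$ with the same $v$ agree modulo $G_v$. Hence the permutations
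$$x\mapsto\theta'(b)\,x\,\theta(b)^{-1},\qquad x\in G_v,\ b\in B,$$
define a homomorphism $B\to Hol(G_v)$. By Corollary~\ref{cor:hol}, it remains to show that these finitely many homomorphisms are jointly injective.

Suppose that they all kill $b=(\gamma_1,\dots,\gamma_k)$. Then, for each representative $v$, all the elements $\theta(b)$ equal a single $\delta_v\in\Gamma_v$, which centralizes $G_v$. So $\delta_{gv}:=g\delta_vg^{-1}$ is a well defined $G$-equivariant function on the vertices of $T$. It takes the value $\gamma_i$ at both ends of $e_i$, hence it is constant. Its value therefore commutes with $G$, and is trivial because $G$ is centerless. Thus $b=1$.
\end{proof}

\section{Outer automorphisms of groups from $\avr$ and of their subgroups}

\begin{proof}[Proof of Theorem \ref{thm:K}]
The first claim is part of Proposition~\ref{prop:johnson}. Let $\alpha$ represent an element of $K(H)$ and let $h\in H$. For every $c$, the images of $h$ and $\alpha(h)$ are conjugate in $H_c^\Q$, and hence in $A_c^\Q$. So $h$ and $\alpha(h)$ are conjugate in $A$ by Proposition~\ref{prop:malcev}. By Proposition~\ref{prop:pointwise}, $\alpha$ is conjugation by an element of $A$, which must normalize $H$.
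\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avr}]
First let $H\in\vr$, and let $r\colon B\to H$ be a retraction, where $B$ has finite index in a right angled Artin group $A$. If $w\in N_B(H)$ then
$$whw^{-1}=r(whw^{-1})=r(w)\,h\,r(w)^{-1}\quad\text{for all }h\in H.$$
Hence the image of $N_A(H)$ in $Out(H)$ has order at most $|A:B|$, and $K(H)$ is finite by Theorem~\ref{thm:K}. The group $Out(H)$ is residually finite by \cite[Thm.~1.1]{AMS}, so it has a finite index subgroup that embeds in $Out(H)/K(H)$. Both assertions for $H$ now follow from Proposition~\ref{prop:johnson}.

Any $G\in\avr$ has a normal finite index subgroup $H\in\vr$. The center of $H$ is finitely generated and $Out(G)$ is residually finite, by \cite[Prop.~11.2, Thm.~1.1]{AMS}. So $Out(G)\in\rc$ by Lemma~\ref{lem:fi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:special}]
Combine Theorem~\ref{thm:avr} with Proposition~\ref{prop:conseq}. For (b), note that solvable subgroups of $Out(G)$ have finite Hirsch length, because $Out(G)$ has finite virtual cohomological dimension \cite{Fio}.
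\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
If $H$ is normal then $G/HC_G(H)$ embeds in $Out(H)$, which gives the converse. For the main assertion, let $r\colon B\to G$ be a retraction from a finite index subgroup of a right angled Artin group $A$. Then
$$HC_B(H)=\{b\in B\mid r(b)\in HC_G(H),\ r(b)^{-1}b\in C_B(H)\}.$$
This subgroup is separable in $B$ and has finite index in $HC_A(H)$. So $HC_A(H)$ is separable in $A$.

This remains true when we replace $A$ with a right angled Artin subgroup of least rank containing $H$. Write $A=A^0\times A^1\times\dots\times A^l$, where $A^0$ is abelian and the other factors are irreducible of rank at least $2$. By minimality, for $i\ge1$ the projection $H^i$ of $H$ is not cyclic and lies in no proper parabolic subgroup of $A^i$.

We claim that $H^i$ has trivial centralizer in $\widehat{A^i}$. By Theorem~\ref{thm:ams}(b) there are non-commuting $h,g\in H^i$ with $C_{A^i}(h)=\langle h\rangle$. By Theorem~\ref{thm:cs}, an element centralizing $H^i$ has the form $h^\lambda$ with $\lambda\in\widehat\Z$. Choose a unitriangular integral representation $\sigma$ of $A^i$ in which $h$ and $g$ do not commute. For each prime $p$, the $p$-adic matrix $\exp(\lambda_p\log\sigma(h))$ commutes with $\sigma(g)$, and this forces $\lambda_p=0$. The claim follows, and so $C_{\widehat A}(H)=\widehat{A^0}$.

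Now suppose that $\alpha\in Aut(H)$ is inner on every finite characteristic quotient of $H$. By compactness, $\alpha$ is conjugation by an element $u$ of the closure of $H$ in $\widehat A$. By Theorem~\ref{thm:cs} and Proposition~\ref{prop:pointwise}, it is also conjugation by some $w\in A$. Then $u^{-1}w\in\widehat{A^0}$, so $w$ lies in the closure of $HA^0$. Hence $w\in HC_A(H)$, and $\alpha$ is inner.
\end{proof}

\begin{rem}
Finite presentability is no substitute for these hypotheses, as a standard fibre product shows. Factoring a suitable group of Abels (see \cite{Brown}) by a central copy of $\Z$ gives a group $Q$ of type $F_3$ whose center contains $\Z[1/2]/\Z$. By \cite{HagW}, some centerless virtually compact special group $G$ maps onto $Q$ with finitely generated kernel. The fibre product $P\leqslant G\times G$ is finitely presented \cite{BBMS}. Conjugation by the elements $(g,1)$, where $g$ maps to $Z(Q)$, embeds $Z(Q)$ in $Out(P)$. So $Out(P)$ is not residually finite.
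\end{rem}

\section{Outer automorphisms of $3$-manifold groups}

We use geometrization freely; see \cite{AFW} for background.

\begin{lem}\label{lem:seifert}
Let $H$ be a central extension of the fundamental group $S$ of a closed orientable hyperbolic surface by an infinite cyclic group $Z$. Then $Out(H)\in\rc$.
\end{lem}

\begin{proof}
Let $N=H/\gamma_3(H)$. The standard presentation of $H$ gives a map to $\Z$, or to the rational Heisenberg group, that is injective on $Z$. So $Z$ embeds in $N$. By Theorems~\ref{thm:avr} and~\ref{thm:poly}(b), it suffices to show that $Out(H)\to Out(S)\times Out(N)$ is injective.

An element of the kernel is represented by $h\mapsto h\chi(h)$, where $\chi\colon H\to Z$, and this map acts on $N$ as conjugation by some $x\in H$. The image of $x$ lies in the center of $S/\gamma_3(S)$, which is $\gamma_2(S)/\gamma_3(S)$. Hence $x\in\gamma_2(H)Z$ is central in $N$, and $\chi$ is trivial.
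\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3man}]
We first recall that $G$ is virtually residually $p$ for every $p$. By passing to a cover and doubling, it is enough to check this for closed orientable manifolds. The property is preserved by free products. For graph manifolds it is proved in \cite{AF}, and the groups of the other prime manifolds virtually embed in right angled Artin groups \cite{Agol,PW}. If $G$ has infinitely many ends, then \cite[Thm.~1.6]{LM} says that this property passes from $G$ to $Out(G)$.

Suppose now that $G$ has finitely many ends. By Theorem~\ref{thm:poly}(b) we may assume that $G$ is not virtually polycyclic, so it is one-ended. By \cite[Thm.~1.3]{AMS} and Lemma~\ref{lem:fi}, we are free to replace $G$ with a normal finite index subgroup that is a $3$-manifold group. Thus we assume that $G=\pi_1(M)$, where $M$ is orientable and irreducible, with incompressible or empty boundary.

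If $M$ is Seifert fibered, then either $G$ is virtually the product of a free group with $\Z$, or Lemma~\ref{lem:seifert} applies to a finite cover. If $M$ is closed and hyperbolic then $G\in\avr$ by \cite{Agol}. In view of Theorem~\ref{thm:avr}, we are left with the case when $M$ is Haken and not Seifert fibered. Then $G$ is centerless.

Let $V$ be the characteristic submanifold of $M$. Its frontier consists of incompressible annuli and tori. They cut $M$ into Seifert manifolds with boundary, $I$-bundles and atoroidal pieces. The groups of all these pieces belong to $\avr$; for the atoroidal ones this follows from hyperbolization and the work of Wise \cite{Wise} (see \cite{AFW}). Let $T_0$ be the dual Bass--Serre tree. If $G$ fixes a vertex then $G\in\avr$ and we are done. Otherwise let $T$ be the minimal subtree. It is not a line, because $G$ is not virtually polycyclic.

By Johannson's theorem \cite[Thm.~24.2]{Joh}, every self-homotopy equivalence of $M$ is homotopic to one that restricts to a homotopy equivalence of $V$ and to a homeomorphism of $\overline{M\setminus V}$. So for each $\alpha\in Aut(G)$ there is an $\alpha$-equivariant automorphism of $T_0$, and hence of $T$. The latter is unique. Indeed, the axis or fixed subtree of an automorphism commuting with $G$ is $G$-invariant, so it is all of $T$. Thus the action on $T$ extends to $Aut(G)$, and Proposition~\ref{prop:tree} gives $Out(G)\in\rc$.
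\end{proof}

\begin{rem}\label{rem:sol}
Let $S=\Z^2\rtimes\Z$ be the group of a torus bundle with Anosov monodromy. Then $S*F_3$ is a closed $3$-manifold group, but $Out(S*F_3)\notin\rc$. To see this, we apply an argument of Gersten \cite{Ger} to its subgroup $O=Aut(S*F(x,y))$.

Given $g\in S$, let $\tau\in O$ fix $S$ and send $x\mapsto xg$, $y\mapsto yg^2$. Identify $g$ with its inner automorphism. Then $\tau$ commutes with $g$, and $\tau$, $g\tau$, $g^2\tau$ are conjugate in $O$. In an integral representation of $O$, the sum of $(\log|\lambda|)^2$ over the eigenvalues $\lambda$ of $g^n\tau$ is a polynomial in $n$ of degree at most $2$, so it is constant. Hence the eigenvalues of $g$ have modulus $1$, and they are roots of unity by Kronecker's theorem.

Inducing representations, we see that in a level $3$ representation of a finite index subgroup $O'\leqslant O$, the image of $S\cap O'$ is unipotent. It is then torsion-free nilpotent, so every such representation kills $\Z^2\cap O'$.
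\end{rem}

\section{Mapping class groups of $3$-manifolds}\label{sec:mcg}

In this section all manifolds are oriented. By Cerf's theorem \cite{Cerf} we may work with diffeomorphisms. The \emph{twist} about a sphere or a properly embedded disc $D$ is supported in $D\times[0,1]$, and rotates $D\times\{s\}$ by the angle $2\pi s$. It preserves the homotopy class of any path with endpoints outside its support. Sphere twists generate a normal subgroup $Tw(M)\lhd\cH(M)$.

For a manifold $P$, let $P^\circ$ be the complement of the interior of a ball $D\subset\mathrm{int}\,P$. In dimension $3$ there is a fibration
\begin{equation}\label{eq:fib}
\Diff(P\rel D)\to\Diff^+(P)\to\mathrm{Emb}^+(D,P),
\end{equation}
whose base is homotopy equivalent to the oriented frame bundle of $P$. Its connecting map sends the generator of $\pi_1SO(3)$ to the twist about $\partial D$. The same holds relative to $\partial P$.

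By the prime decomposition, $M$ is obtained from a holed $3$-sphere $N$ by attaching copies of $S^2\times[0,1]$ and manifolds $P_1^\circ,\dots,P_r^\circ$, where each $P_i\ne S^3$ is irreducible (possibly a ball). Let $\tau_i$ be the twist about the sphere along which $P_i^\circ$ is attached, supported in $N$. Let $\nu_j$ be the twists in the copies of $S^2\times[0,1]$.

Sphere twists have order at most $2$, and the twists about all the boundary spheres of a holed $3$-sphere have trivial product. By surgery along innermost discs, it follows that $Tw(M)$ is generated by the commuting elements $\tau_i$ and $\nu_j$, and that
\begin{equation}\label{eq:rel}
\tau_1\cdots\tau_r=1
\end{equation}
(see \cite{McC90}).

\subsection{The quotient by sphere twists}

\begin{lem}\label{lem:kernel}
Suppose that $\partial M$ contains no spheres, and let $x_1,\dots,x_k$, $k\ge1$, be interior points. Let $f\in\Diff^+(M)$ fix these points and the homotopy classes of all paths and loops with endpoints among them. If $f|_{\partial M}$ is isotopic to the identity, then $f$ is isotopic, relative to the $x_j$, to a product of sphere twists.
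\end{lem}

\begin{proof}
Let $k=1$. We may assume that $f$ fixes a ball $B\subset N$ around $x_1$. Hatcher and Wahl \cite[Secs.~1, 2]{HatW} showed that the kernel of $\pi_0\Diff(M\rel B)\to Aut(\pi_1(M))$ is generated by twists about spheres and discs.

If two disjoint discs have parallel boundaries, then they form a sphere together with an annulus of $\partial M$, and the twists about them differ by the twist about that sphere. So surgery along innermost discs shows that, modulo sphere twists, $f=f_1\cdots f_r$, where $f_i$ is a product of twists about compressing discs of $P_i$ lying in $P_i^\circ$. It remains to show that $f_i$ is a power of $\tau_i$, and we may assume that $\partial P_i\neq\emptyset$.

Regard $f_i$ as a diffeomorphism of $P_i$ fixing the ball $D$, with center $x$. By an isotopy in a collar of the compressible boundary components, make it the identity on $\partial P_i$. If $\gamma$ is a path from $x$ to a boundary component $\Sigma$, then $f_i(\gamma)\simeq c\gamma$, where $c\in\pi_1(P_i,x)$ centralizes the image $L$ of $\pi_1(\Sigma)$. We can arrange that $c=1$ in each of the following cases.
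\begin{itemize}
\item If $\Sigma$ is incompressible, this holds because $f_i$ was not altered near $\Sigma$.
\item If $P_i$ is a solid torus, we modify the isotopy by a loop of translations of $\Sigma$.
\item If $\Sigma$ is compressible of genus at least $2$, then a compressing disc gives a free splitting of $\pi_1(P_i)$ in which the non-cyclic group $L$ is not elliptic. So $L$ has trivial centralizer.
\end{itemize}

As $P_i$ is aspherical, $f_i$ is now homotopic to the identity relative to $\partial P_i$. By \cite[Thm.~7.1]{Wald} it is isotopic to the identity relative to $\partial P_i$. The track of $x$ is null-homotopic, because $f_i(\gamma)\simeq\gamma$. By \eqref{eq:fib}, $f_i$ is a power of $\tau_i$.

For $k\ge2$, the case $k=1$ shows that, modulo sphere twists, $f$ is obtained by pushing $x_2,\dots,x_k$ along a loop of configurations in $M\setminus\{x_1\}$. Such loops form the group $\pi_1(M)^{k-1}$, which acts faithfully on the classes of paths from $x_1$ to the other points. Hence the loop is trivial.
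\end{proof}

\subsection{Detecting sphere twists}
For a connected spin manifold $X$, let $\cH^s(X)$ be the group of isotopy classes of orientation-preserving diffeomorphisms equipped with a lift of the derivative to the spin bundle. It maps onto the stabilizer of the spin structure, which has finite index in $\cH(X)$. The two lifts of a diffeomorphism differ by a sign.

Suppose that $X=Y\#X'$ is closed, and fix $y\in Y^\circ$. Call a spin diffeomorphism \emph{negative on $Y$} if it is the identity on $Y^\circ$ and on $\pi_1(X,y)$, and its lift equals $-1$ over $Y^\circ$.

\begin{prop}\label{prop:detect}
Let $X=Y\#X'$ be a closed connected spin manifold of dimension $n\in\{2,3\}$ such that $\widehat{\pi_1(X)}$ is centerless. Assume that either
\begin{itemize}
\item[(a)] $Y$ is aspherical, or
\item[(b)] $n=3$, the group $\pi_1(Y)$ is finite and non-trivial, and the twist about $\partial D$ is non-trivial in $\pi_0\Diff(Y\rel D)$.
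\end{itemize}
Then $\cH^s(X)$ has a finite index subgroup containing no diffeomorphism that is negative on $Y$.
\end{prop}

Case (b) needs a separate argument, since the corresponding twists can be homotopic, but not isotopic, to the identity \cite{FW}.

\begin{proof}
We begin with a construction used in both cases. A finite quotient $F$ of $\pi_1(Y)$ defines a principal $F$-bundle over $X$, which is trivial off $Y^\circ$. Since $\widehat{\pi_1(X)}$ is centerless, the map $\pi_1(X)\to F$ factors through a finite characteristic quotient $F'$ whose center dies in $F$. Let $U$ be the kernel of $\cH^s(X)\to Out(F')$.

An element of $U$ lifts to an automorphism of the principal $F'$-bundle, uniquely up to $Z(F')$. So it has a \emph{canonical lift} to the $F$-bundle, and these lifts respect composition. If $t$ is negative on $Y$ then $t\in U$, and its canonical lift is the identity over $Y^\circ$.

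(a) Surface groups and $3$-manifold groups are good in the sense of Serre (see \cite{AFW}). Thus $H^*(Y;\F_2)$ is the direct limit of the groups $H^*(F;\F_2)$ over the finite quotients $F$ of $\pi_1(Y)$. As $H^{n+2}(Y;\F_2)=0$, we can choose $F$ and $v\in H^n(F;\F_2)$ so that
$$\langle v,[Y]\rangle\ne0\quad\text{and}\quad Sq^2v=0.$$
Then $v$ lifts to a map of spectra $\Sigma^\infty BF\to E$, where $E$ is the fibre of $Sq^2\colon\Sigma^nH\F_2\to\Sigma^{n+2}H\F_2$.

The non-zero homotopy groups of $E$ are $\pi_n=\pi_{n+1}=\Z/2$, and multiplication by the Hopf class $\eta$ is an isomorphism between them. Smashing with $MSpin$ does not change these two groups, because $MSpin$ is built from the sphere spectrum by attaching cells of dimension at least $4$. We obtain homomorphisms
$$\lambda_j\colon\Omega_j^{Spin}(BF,*)\to\Z/2,\qquad j=n,\ n+1,$$
with $\lambda_{n+1}(\eta z)=\lambda_n(z)$. Now $\lambda_n[Y]=\langle v,[Y]\rangle$, and $\eta$ is represented by the circle $S^1_{nb}$ with the non-bounding spin structure. Hence $\lambda_{n+1}[Y\times S^1_{nb}]\ne0$.

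For $f\in U$, the canonical lift gives an $F$-bundle over the mapping torus $X_f$. The spin lift of $f$, together with the bounding spin structure on the base circle, gives a spin structure on $X_f$. The $X$-bundle over a pair of pants with monodromies $f$ and $g$ is a bordism from $X_f\sqcup X_g$ to $X_{fg}$. So $\theta(f):=\lambda_{n+1}[X_f]$ is a homomorphism $U\to\Z/2$.

If $t$ is negative on $Y$, then $X_t$ contains $Y^\circ\times S^1_{nb}$, and the map to $BF$ can be taken to be constant outside this piece. Thus $[X_t]=[Y\times S^1_{nb}]$ in $\Omega_{n+1}^{Spin}(BF,*)$, and $t\notin\ker\theta$.

(b) Take $F=\pi_1(Y)$, and view it also as a free factor of $\pi_1(X)$. There are finitely many conjugacy classes of finite subgroups in $\pi_1(X)$. So, after passing to finite index, we may assume that $U$ preserves the class of $F$. As $F$ is its own normalizer, each $f\in U$ has a unique lift $\tilde f$ to the cover $\widetilde X$ with fundamental group $F$.

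This cover consists of a copy of $Y^\circ$ and of punctured copies of $S^3$ and $\mathbb R^3$, glued along spheres in the pattern of a tree. It is therefore exhausted by \emph{cores}, by which we mean compact submanifolds obtained from $Y^\circ$ by attaching a holed $3$-sphere. Capping off a core $C$ gives a copy $C^+$ of $Y$.

Since $Y$ is irreducible, any embedding of cores $C_1\to C_2$ that is an isomorphism on $\pi_1$ extends to a diffeomorphism $C_1^+\to C_2^+$. The extension is unique up to isotopy by \cite{Cerf}, and lifts to the spin bundle and to the $F$-bundle extend uniquely over the balls. In particular, inclusions identify all the manifolds $C^+$ with $Y$, compatibly up to isotopy.

Restricting $\tilde f$ to a core and extending thus defines a homomorphism $\theta$ from $U$ to the group $\mathcal D$ of isotopy classes of spin diffeomorphisms of $Y$ equipped with a lift to the universal cover. The group $\mathcal D$ is finite, because $\cH(Y)$ is finite \cite{McC02}.

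If $t$ is negative on $Y$, then $\theta(t)$ is the identity map with spin lift $-1$ and with the trivial lift to the universal cover. Suppose that this element of $\mathcal D$ is trivial. Then some loop in $\Diff^+(Y)$ moves a frame along a loop which is null-homotopic in $Y$ but does not lift to a loop in the spin bundle. That loop is the generator of $\pi_1SO(3)$. By \eqref{eq:fib} the twist about $\partial D$ is then trivial, contrary to the assumption. Hence $t\notin\ker\theta$.
\end{proof}

\begin{prop}\label{prop:split}
The group $\cH(M)$ has a finite index subgroup that meets $Tw(M)$ trivially.
\end{prop}

\begin{proof}
Fix a spin structure on $M$. A sphere twist changes it by the class in $H^1(M;\F_2)$ dual to the sphere (cf.\ \cite{BBP}). These classes vanish for the $\tau_i$ and are independent for the $\nu_j$. So the preimage of $Tw(M)$ in $\cH^s(M)$ consists of the elements $\pm t_J$, $J\subseteq\{1,\dots,r\}$, where $t_J$ is the lift of $\prod_{i\in J}\tau_i$ that equals $-1$ over $P_i^\circ$ for $i\in J$ and $+1$ elsewhere off the support.

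Let $I=\{i\mid\tau_i\ne1\text{ in }\cH(M)\}$. We claim that for each $i\in I$ there is a finite index subgroup $U_i\leqslant\cH^s(M)$ containing no element $\pm t_J$ whose sign over $P_i^\circ$ is $-1$.

The ball and the solid torus have circle actions that rotate about an interior fixed point. By \eqref{eq:fib}, $P_i$ is neither of them, and in particular $\pi_1(P_i)\ne1$. By \eqref{eq:rel}, $I$ contains some $j\ne i$, and $\pi_1(P_j)\neq 1$ as well.

Suppose first that $P_i$ has a boundary component $\Sigma$ of genus at least $2$. The stabilizer of $\Sigma$ has finite index in $\cH^s(M)$ and maps to $\cH^s(\Sigma)$. The group $\widehat{\pi_1(\Sigma)}$ is centerless \cite{And}, so the claim follows from Proposition~\ref{prop:detect}(a) with $X=Y=\Sigma$.

Otherwise $\partial P_i$ is empty or consists of incompressible tori. Let $X$ be $M$ if $M$ is closed, and the double of $M$ if not. Define $Y$ from $P_i$ in the same way. There is a natural homomorphism $\cH^s(M)\to\cH^s(X)$. Moreover $X=Y\#X'$, where $Y^\circ$ lies in $P_i^\circ$ or in its double.

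The complement of $Y^\circ$ contains $P_j^\circ$, so $\pi_1(X')\ne1$. Hence $\widehat{\pi_1(X)}$ is a non-trivial free profinite product, and it is centerless \cite[Thm.~9.1.12]{RZ}. If $\pi_1(P_i)$ is infinite then $Y$ is aspherical, and if it is finite then condition (b) holds because $\tau_i\ne1$. An element $\pm t_J$ with sign $-1$ over $P_i^\circ$ becomes negative on $Y$. So Proposition~\ref{prop:detect} proves the claim in this case too.

Let $U=\bigcap_{i\in I}U_i$. If $\pm t_J\in U$, then its sign is $+1$ over $P_i^\circ$ for all $i\in I$, so $J\cap I$ is empty or equals $I$. In both cases $\prod_{i\in J}\tau_i=1$, by \eqref{eq:rel}. Thus the image of $U$ in $\cH(M)$ is the required subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mcg}]
Let $\pi=\pi_1(M)$, and let $M'$ be obtained by capping off the $k\ge0$ boundary spheres of $M$. Then $\cH(M)$ is the mapping class group of $M'$ with $k$ marked points. Consider its finite index subgroup that preserves the orientation, each marked point and each boundary component $\Sigma$ of $M'$.

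If $k\ge1$, the action of this subgroup on paths and loops with endpoints at the marked points is a homomorphism to
$$\pi^{k-1}\rtimes Aut(\pi)\leqslant Aut(\pi*F_{k-1})\leqslant Out(\pi*F_k).$$
If $k=0$ we use the natural map to $Out(\pi)$. Together with the action on the boundary, this gives a homomorphism to
$$Out(\pi*F_k)\times\prod_\Sigma Out(\pi_1(\Sigma)).$$
Its kernel lies in $Tw(M)$ by Lemma~\ref{lem:kernel}; when $k=0$, one first isotopes a given element of the kernel so that it fixes a point and induces the identity on $\pi$. By Proposition~\ref{prop:split}, a finite index subgroup of $\cH(M)$ embeds in this product. Each factor is the outer automorphism group of a compact $3$-manifold group, so it is virtually residually $p$ by Theorem~\ref{thm:3man}.

Finally, a group that is virtually residually $p$ for two different primes is virtually torsion-free.
\end{proof}

\end{document}
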